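# The sharp constant for empirical barycenters in CAT(1) balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let μ be a probability measure with barycenter b and variance σ² on a ball of radius r < π/2 in a CAT(1) space. We prove that, for every sample size n, the empirical barycenter has mean squared error at most (tan r / r)² σ²/n. For every r this constant is the best possible, even among all estimators. We also prove a deviation bound with optimal dependence on the radius, and much smaller error bounds for iterated barycenters than were previously known.

## 1. Introduction

Let $(\mathcal X,d)$ be a complete separable CAT(1) space, and let $D$ be the closed ball with center $o$ and radius $r\in(0,\pi/2)$. The case of curvature at most $\kappa>0$ follows by rescaling. For a Borel probability measure $\mu$ on $D$, put
$$\ell(x,y)=\tfrac12 d(x,y)^2,\qquad F_\mu(x)=\int \ell(x,y)\,d\mu(y).$$
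The function $F_\mu$ has a unique minimizer $b=b(\mu)$, and $b\in D$ [Y, Theorem B]. Write $\sigma^2=2F_\mu(b)$. Let $X_1,X_2,\dots$ be independent with law $\mu$, let $\mu_n=\frac1n\sum_{i\le n}\delta_{X_i}$, and let $\hat b_n=b(\mu_n)$. Throughout,
$$a=r\cot r\in(0,1),\qquad C_r=\frac{2r}{\sin 2r},\qquad \varepsilon=\frac\pi2-r .$$
As $r\uparrow\pi/2$, each of $a$, $\cos r$ and $1/C_r$ has order $\varepsilon$.

### Previous results

Boukhateb, Brunel and Stromme [BBS, Theorem 5.1] proved
$$\mathbb E\,d(\hat b_n,b)^2\le\Big(\frac{r}{\sin r\cos^2 r}\Big)^2\frac{\sigma^2}{n}.$$
This constant has order $\varepsilon^{-4}$. Their lower bound has order $\varepsilon^{-1}$.

Concurrently, Schötz [S] proved the bound $C_r^4V/n$, where $V=\frac12\mathbb E\,d(X_1,X_2)^2\ge\sigma^2/2$. He found the optimal constants in the variance inequality and in the $W_1$-Lipschitz bound for barycenters. He also gave sharper risk bounds involving the diameter of the data domain. Along a family of spherical orthants of fixed diameter these have order $\varepsilon^{-2}$, which he shows is necessary there.

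For rotationally symmetric laws on spherical caps, Pal [P, Theorem 6.3] obtained $a^{-2}$ as the limit of $n\,\mathbb E\,d(\hat b_n,b)^2/\sigma^2$ when first $n$ and then the dimension tend to infinity. To my knowledge, neither the optimal finite-sample constant nor an upper bound of order $\varepsilon^{-2}$ without a diameter restriction was known.

Both [BBS] and [S] derive deviation bounds from bounded differences and the $W_1$-Lipschitz constant, which is at least of order $\varepsilon^{-1}$. At confidence $1-e^{-t}$, this contributes a term of order at least $\varepsilon^{-2}t/n$ to the bound on the squared error.

For iterated barycenters, [BBS, Theorem 5.9] bounds the mean squared error by $c(r)\sigma^2/n$. Here $c(r)$ has order $\varepsilon^{-16}$, and $c(r)\to4$ as $r\to0$. Recovering the limit $1$ is left open in [BBS, Remark 5.10].

### New results

**Theorem 1.** For every $\mu$ on $D$ and every $n\ge1$,
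$$\mathbb E\,d(\hat b_n,b)^2\le\Big(\frac{\tan r}{r}\Big)^2\,\frac{\sigma^2}{n}.$$

**Theorem 2.** For every $n\ge1$ and $t\ge1$, with probability at least $1-e^{-t}$,
$$d(\hat b_n,b)^2\le\frac{6\sigma^2}{a^2n}+\frac{243\,r^2t}{an}.$$

The deviation term thus has order $\varepsilon^{-1}t/n$. The next theorem shows that the constant in Theorem 1 is optimal for every $r$, and that this deviation term is optimal up to an absolute factor.

**Theorem 3.** Let $D$ be a ball of radius $r$ in the sphere $\mathbb S^m$. Let $\check b_n$ be arbitrary estimators, which may depend on $D$.

(a) Suppose that $\mathbb E\,d(\check b_n,b)^2\le C\sigma^2/n$ for all $\mu$ on $D$ and all $n\ge n_0$. Then $C\ge\big(a+\frac{1-a}{m}\big)^{-2}$. This tends to $(\tan r/r)^2$ as $m\to\infty$.

(b) If $m=2$ and $3\le t\le n\cos r$, then for some $\mu$ on $D$,
$$\mathbb P\Big(d(\check b_n,b)^2\ge \frac{r^2t}{54\,an}\Big)>e^{-t}.$$

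The iterated barycenter with steps $t_j$ is defined as follows. Put $x_1=X_1$. For $j\ge2$, let $x_j$ be the point at fraction $t_j$ of the geodesic from $x_{j-1}$ to $X_j$.

**Theorem 4.** Put $A=1/\cos r$ and $K_j=j-2+2A$.

(a) With the deterministic steps $t_j=A/K_j$,
$$\mathbb E\,d(x_n,b)^2\le\frac{(1+r^2/6)\,C_r^2}{\cos r}\,\frac{\sigma^2}{n},\qquad
\mathbb E\exp\Big(\frac{n\,d(x_n,b)^2}{6C_r^2}\Big)\le\frac{e^{r^2}}{\cos r}.$$

(b) With the steps $t_j=2Ac_j/(K_j+2Ac_j)$, where $c_j=\cos d(o,x_{j-1})$,
$$\mathbb E\,d(x_n,b)^2\le 6\,C_r^2\,\frac{\sigma^2}{n}.$$

The steps in (a) are those of [BBS], namely $A/(j-1+A)$, with a shifted index. The first constant in (a) has order $\varepsilon^{-3}$ and tends to $1$ as $r\to0$. The second bound in (a) gives a Gaussian tail and a mean squared error $O(\varepsilon^{-2}\log(1/\varepsilon)/n)$. I do not know whether the logarithm is necessary for deterministic steps. Part (b) attains the optimal order $\varepsilon^{-2}$.

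### Method and credit

Theorem 1 combines two new estimates. One is a variance inequality for a pair of measures, with the exact constant $a$ (Lemma 3). The other is a multiplicative comparison of training and test error, which is an equality in the Hilbert space limit (Lemma 5).

Writing squared distance as a convex function of its cosine, and testing optimality in the direction of $o$, follows [BBS, Section 4.1], which builds on Afsari [A]; see also [S]. Leave-one-out arguments for barycenters appear in [E, BS, S]. Inequality (7) below is a central condition in the sense of [vE]. The self-bounding argument for Theorem 2 is in the spirit of [KRV]. The Lyapunov function for Theorem 4 is the Jäger–Kaul function used in [BBS].

## 2. Preliminaries

Two points of $D$ are joined by a unique geodesic, which stays in $D$ [BH, Proposition II.1.4]. We use curvature through the following comparison [BBS, Proposition 2.10]. If $x,y,z\in D$, $l=d(x,y)$, and $\gamma:[0,1]\to D$ is the geodesic from $x$ to $y$, then
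$$\cos d(z,\gamma(t))\ge\alpha_t\cos d(z,x)+\beta_t\cos d(z,y),\qquad
\alpha_t=\frac{\sin((1-t)l)}{\sin l},\quad \beta_t=\frac{\sin (tl)}{\sin l}.\tag{1}$$
All trigonometric quotients are extended by continuity at $0$.

For $0\le s<\pi$, put $w(s)=s/\sin s$. We have the classical expansions
$$L(s):=1-s\cot s=\sum_{i\ge1}l_is^{2i},\qquad G(s):=\log w(s)=\sum_{i\ge1}\frac{l_i}{2i}s^{2i},$$
where all $l_i>0$ and $l_1=1/3$. In particular, $2G(r)\le L(r)=1-a$. Moreover, if $p_1,p_2>0$ and $1/p_1+1/p_2=4$, then
$$G\Big(\frac{s+s'}2\Big)\le p_1G(s)+p_2G(s').\tag{2}$$
Indeed, convexity and Cauchy–Schwarz give $(\frac{s+s'}2)^{2i}\le\frac14(s^i+s'^i)^2\le p_1s^{2i}+p_2s'^{2i}$ for each $i$.

Define $H$ and $\phi$ on $(-1,1]$ by
$$H(\cos s)=s^2/2,\qquad \phi(\cos s)=\sin s/s.$$
Then $H'=-1/\phi$ and $\phi'(\cos s)=L(s)/s^2$. The last expression is at least $1/3$ and increases with $s$. Hence $\phi$ is concave and
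$$H''=\phi'/\phi^2\ge (H')^2/3.$$
So $H$ is decreasing and convex, and $e^{-H/3}$ is concave.

Finally, put $\theta=aL(r)/r^2$. The tangent line to the concave function $\phi$ at $\cos r$ gives
$$a\,\phi(u)\le(1-\theta)\cos r+\theta u\qquad(-1<u\le1).\tag{3}$$
Since $L(r/2)\le L(r)/4$, we have $r\tan(r/2)=2\big(L(r)-L(r/2)\big)\ge\frac32L(r)$. Together with $\cos r\le a\le 1$, this gives
$$0<\theta\le\frac23\cot r\tan\frac r2=\frac{2\cos r}{3(1+\cos r)}\le\frac{2a}{3(1+a)}\le\frac13.\tag{4}$$

## 3. A variance inequality for two measures

Let $\mu$ be any probability measure on $D$, with barycenter $b$. Write
$$q=d(o,b),\qquad u_x(y)=\cos d(x,y),\qquad f_x(y)=\ell(x,y)-\ell(b,y),\qquad J=\int\frac{u_b}{\phi(u_b)}\,d\mu.$$

**Lemma 1.** For every $x\in D$, with $h=d(x,b)$,
$$\int\frac{u_x}{\phi(u_b)}\,d\mu\le J\cos h,\tag{5}$$
$$J\ge a\,w(q)^{3(1-\theta)}\ge a,\tag{6}$$
$$\int e^{-f_x/3}\,d\mu\le1-\tfrac13J(1-\cos h).\tag{7}$$

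*Proof.* For (5) we may assume $h>0$. Let $\gamma$ be the geodesic from $b$ to $x$. For small $t\ge 0$, minimality and (1) give
$$F_\mu(b)\le F_\mu(\gamma(t))\le\int H(\alpha_tu_b+\beta_tu_x)\,d\mu,$$
with equality at $t=0$. The arguments of $H$ stay in a compact subset of $(-1,1]$, so we may differentiate the last integral at $t=0$. Its derivative must be nonnegative. Since $\alpha_0'=-h\cot h$ and $\beta_0'=h/\sin h$, this is (5).

Apply (3) with $u=u_b(y)$ and use $\cos r\le u_o(y)$. Divide by $\phi(u_b)$, integrate, and apply (5) with $x=o$. This gives
$$a\le J\,\big[1-(1-\theta)(1-\cos q)\big].$$
Taylor's inequalities give
$$1-\tfrac23(1-\cos q)\le(1-q^2/6)^2\le w(q)^{-2}.$$
By Bernoulli's inequality with exponent $\frac32(1-\theta)\ge1$, the positive bracket above is therefore at most $w(q)^{-3(1-\theta)}$. This proves (6).

Concavity of $e^{-H/3}$ gives the pointwise bound
$$e^{-f_x/3}\le1+\frac{u_x-u_b}{3\phi(u_b)}.$$
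Integrating and using (5) proves (7). ∎

Put $N=1-\cos h$. Jensen's inequality, (7) and (6) imply
$$F_\mu(x)-F_\mu(b)\ge-3\log(1-JN/3)\ge JN(1+aN/6)\ge aN.\tag{8}$$

**Lemma 2.** Let $\chi=2-7a/12$. For every $x\in D$, with $h=d(x,b)$,
$$F_\mu(x)-F_\mu(b)\ge\frac a2\,h^2\exp\Big(\chi\Big[\tfrac43G(q)-G(h/2)\Big]\Big).$$

*Proof.* Let $s=h/2\le r$ and $v=\sin^2s$. Then $N=2v=\frac12h^2w(s)^{-2}$.

The function $w(s)=\arcsin(\sqrt v)/\sqrt v$ is a power series in $v$ with positive coefficients, so it is convex on $[0,1]$. Thus $w(s)\le1+(\frac\pi2-1)v\le1+\frac47v$. It follows that
$$w(s)^{7a/12}\le1+av/3=1+aN/6.$$
Now (6) and (8) give
$$F_\mu(x)-F_\mu(b)\ge\frac a2h^2\,w(q)^{3(1-\theta)}\,w(s)^{-\chi}.$$
It remains to check that $3(1-\theta)\ge\frac43\chi$. By (4), it suffices that $\frac{2a}{1+a}\le\frac{3+7a}9$. This is $7a^2-8a+3\ge0$, which holds because the discriminant is negative. ∎

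From now on, put
$$\xi=\tfrac4{13}(1-a).$$
Part (i) of the next lemma is a convenient form of the usual variance inequality, whose optimal constant is in [S]. Part (ii) is the new statement.

**Lemma 3.** (i) For every $x\in D$,
$$F_\mu(x)-F_\mu(b)\ge(1-\xi)\frac a2\,d(x,b)^2\ge \frac a3\,d(x,b)^2.$$

(ii) Let $\mu,\mu'$ be probability measures on $D$ with barycenters $b,b'$. Put
$$\Delta=F_\mu(b')-F_\mu(b),\qquad\Delta'=F_{\mu'}(b)-F_{\mu'}(b').$$
Then, for every $\eta\in[0,1]$,
$$(1-\eta)\Delta+(1+\eta)\Delta'\ge\big(1-\xi(2\eta-1)_+\big)\,a\,d(b,b')^2.$$

*Proof.* (i) We have $h=d(x,b)\le q+r$. So (2) gives $G(h/2)\le\frac43G(q)+\frac4{13}G(r)$. Since $\chi G(r)\le1-a$, the exponential in Lemma 2 is at least $e^{-\xi}\ge1-\xi\ge\frac9{13}$.

(ii) Let $h=d(b,b')$ and $q'=d(o,b')$. Since $h\le q+q'$, (2) gives $G(h/2)\le\frac13G(q)+G(q')$. By the weighted AM–GM inequality and Lemma 2,
$$\tfrac14\Delta+\tfrac34\Delta'\ge\frac a2h^2\exp\Big(\chi\Big[\tfrac13G(q)+G(q')-G(h/2)\Big]\Big)\ge\frac a2h^2.$$
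This is the claimed inequality at $\eta=1/2$. Exchanging the measures gives it at $\eta=-1/2$, and (i) gives it at $\eta=1$. Both sides are affine in $\eta$ on $[-\frac12,\frac12]$ and on $[\frac12,1]$, so the claim follows. ∎

By (i), the barycenter of a finitely supported measure depends continuously on the points and weights. This gives the measurability needed below.

## 4. Proof of Theorem 1

Put $k=2/a>2$. We first increase the weight of one observation continuously.

**Lemma 4.** Fix a probability measure $\nu$ on $D$ and a point $y\in D$. For $\lambda\ge0$, let $b_\lambda$ minimize $F_\nu+\lambda\,\ell(\cdot,y)$. Let $g(\lambda)$ be the minimum value, and let $e(\lambda)=\ell(b_\lambda,y)$. Then $e$ is continuous and nonincreasing, $g'=e$, and $(1+\lambda)^ke(\lambda)$ is nondecreasing.

*Proof.* The point $b_\lambda$ is the barycenter of $\nu_\lambda=(\nu+\lambda\delta_y)/(1+\lambda)$. Take $\lambda<\lambda'$, and put $h=d(b_\lambda,b_{\lambda'})$ and $\delta=e(\lambda)-e(\lambda')$. Lemma 3(ii), applied to $\nu_\lambda,\nu_{\lambda'}$ with $\eta=0$, gives
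$$(\lambda'-\lambda)\,\delta=(1+\lambda)\Delta+(1+\lambda')\Delta'\ge(1+\lambda)\,ah^2.$$
Thus $\delta\ge0$. The triangle inequality then gives $\delta\le h\,d(b_\lambda,y)$, that is, $\delta^2\le2e(\lambda)h^2$. Combining the two bounds,
$$0\le e(\lambda)-e(\lambda')\le\frac{k\,e(\lambda)}{1+\lambda}(\lambda'-\lambda).$$
So $e$ is Lipschitz and $e'\ge-ke/(1+\lambda)$ almost everywhere. This proves both monotonicity claims.

Finally, minimality gives $(\lambda'-\lambda)e(\lambda')\le g(\lambda')-g(\lambda)\le(\lambda'-\lambda)e(\lambda)$. Hence $g'=e$. ∎

Define the expected test and training errors
$$P=\mathbb EF_\mu(\hat b_n),\qquad T=\mathbb EF_{\mu_n}(\hat b_n).$$

**Lemma 5.** We have $P-T\le\eta_n(P+T)$, where
$$\eta_n=\frac{k(Q-1)}{(k-2)Q+k},\qquad Q=\Big(1+\frac1n\Big)^{k-1}.$$

*Proof.* Apply Lemma 4 with $\nu=\mu_n$ and $y=X_{n+1}$. Then $\mathbb Ee(0)=P$ and $\mathbb Eg(0)=T$.

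At $\lambda=1/n$ the minimizer is $\hat b_{n+1}$, and $g(1/n)=\frac1n\sum_{i\le n+1}\ell(\hat b_{n+1},X_i)$. By exchangeability,
$$M:=\mathbb Eg(1/n)=(1+1/n)\,\mathbb Ee(1/n).$$
Lemma 4 therefore gives $\mathbb Ee(\lambda)\le QM(1+\lambda)^{-k}$ for $0\le\lambda\le1/n$. Taking $\lambda=0$ gives $P\le QM$. Integrating over $\lambda$ gives
$$M-T\le M\,\frac{Q-1}{k-1},\qquad\text{that is,}\qquad (k-Q)M\le(k-1)T.$$
If $Q\le k$, we conclude that $(k-Q)P\le(k-1)QT$. If $Q>k$, this inequality is trivial. It rearranges to the claim. ∎

Let $h=d(\hat b_n,b)$, and define $\Delta,\Delta'$ as in Lemma 3 for the pair $\mu,\mu_n$. Since $\mathbb EF_{\mu_n}(b)=\sigma^2/2$,
$$P=\sigma^2/2+\mathbb E\Delta,\qquad T=\sigma^2/2-\mathbb E\Delta'.$$
Suppose that $\min(\eta_n,1)\le\eta\le1$. Then $P-T\le\eta(P+T)$, by Lemma 5 or because $T\ge0$. Equivalently,
$$(1-\eta)\mathbb E\Delta+(1+\eta)\mathbb E\Delta'\le\eta\sigma^2.$$
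Lemma 3(ii) now yields
$$a\,\mathbb Eh^2\le\frac{\eta}{1-\xi(2\eta-1)_+}\,\sigma^2\qquad\text{whenever }\min(\eta_n,1)\le\eta\le1.\tag{9}$$

Put $z=1/(an)=k/(2n)$. Theorem 1 asserts that $a\,\mathbb Eh^2\le z\sigma^2$. To compare $\eta_n$ with $z$, set
$$s=\tfrac12\log(1+1/n),\qquad S=(k-1)s,\qquad v=2ns.$$
Then $\coth S=(Q+1)/(Q-1)$ and $\coth s=2n+1$. Therefore
$$\frac z{\eta_n}=\frac{(k-1)\coth S-1}{2n}=1+\frac{S\coth S-s\coth s}{v}\ge1.\tag{10}$$

**Case $z\le1/2$.** By (10), we may take $\eta=z$ in (9).

**Case $z\ge1/(1-\xi)$.** Take $\eta=1$ in (9).

**Case $n\ge3$ and $1/2<z<1/(1-\xi)$.** Here $z<13/9$. Take
$$\eta=\frac{z(1+\xi)}{1+2\xi z}\in\big(\tfrac12,1\big).$$
For this choice, the fraction in (9) equals $z$. It remains to verify $\eta_n\le\eta$, which is equivalent to
$$\frac z{\eta_n}-1\ge\frac{\xi(2z-1)}{1+\xi}=\frac{4(1-a)(2z-1)}{17-4a}.\tag{11}$$

We have $S+s=vz$ and $S^2-s^2=(1-a)v^2z^2$. Also $\frac67\le\frac{2n}{2n+1}\le v\le1$. The partial fraction expansion $x\coth x=1+\sum_{i\ge1}2x^2/(x^2+\pi^2i^2)$ gives
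$$S\coth S-s\coth s=\sum_{i\ge1}\frac{2\pi^2i^2(S^2-s^2)}{(\pi^2i^2+S^2)(\pi^2i^2+s^2)}\ge\frac{S^2-s^2}{3(1+S^2/\pi^2)(1+s^2/\pi^2)}.$$
Since $Ss\le 2\pi^2$, the product of the last two parentheses is at most $1+(S+s)^2/\pi^2$. Hence
$$\frac z{\eta_n}-1\ge\frac{(1-a)\,vz^2}{3(1+v^2z^2/\pi^2)}\ge\frac{2(1-a)z^2}{7(1+z^2/12)}.$$
The second step uses that the middle expression increases in $v\in[\frac67,1]$, and that $36/(49\pi^2)<1/12$.

Since $a=1/(nz)\le1/(3z)$, inequality (11) now follows from
$$\frac{z^2}{14}\Big(17-\frac4{3z}\Big)\ge(2z-1)\Big(1+\frac{z^2}{12}\Big).$$
The left side minus the right side, multiplied by $84$, equals
$$-14z^3+109z^2-176z+84=3+(z-1)^2(81-14z)>0.$$

**Case $n\le2$.** For $n=1$ we have $\mathbb Eh^2=\sigma^2$. For $n=2$, put $\rho=(2+a)/3\le1-\xi$. The triangle inequality and Lemma 3(i) give
$$T\ge\tfrac18\mathbb E\,d(X_1,X_2)^2=\tfrac14\mathbb EF_\mu(X_2)\ge\tfrac18(1+a\rho)\sigma^2.$$
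Lemma 3(i) for $\mu_2$ then gives
$$a\rho\,\mathbb Eh^2\le2\,\mathbb E\Delta'=\sigma^2-2T\le\tfrac14(3-a\rho)\sigma^2.$$
So $\mathbb Eh^2\le\sigma^2/(2a^2)$ provided that $3a\le\rho(2+a^2)$. This holds because AM–GM gives $\rho\ge a^{1/3}$ and $2+a^2\ge3a^{2/3}$.

These cases cover all $n$ and $r$. ∎

## 5. Proof of Theorem 2

Let $h=d(\hat b_n,b)$.

**Small samples: $a^2n<1$.** Put $\sigma_n^2=\frac1n\sum_i d(b,X_i)^2$. The triangle inequality and minimality of $\hat b_n$ give $h^2\le4\sigma_n^2$.

We have $d(b,X_i)^2\le4r^2$, and $e^x\le1+\frac32x$ on $[0,\frac12]$. Chernoff's bound with parameter $1/(8r^2)$ therefore gives $\sigma_n^2\le\frac32\sigma^2+8r^2t/n$ with probability at least $1-e^{-t}$. On this event $h^2\le6\sigma^2+32r^2t/n$, which implies the claim.

**Large samples: $a^2n\ge1$.** Here $n\ge2$. Recall that $f_x=\ell(x,\cdot)-\ell(b,\cdot)$, so $|f_x|\le2r^2$ on $D$. Put
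$$Z=\max_{x\in D}\Big(-\sum_{j}f_x(X_j)\Big),\qquad Z_i=\max_{x\in D}\Big(-\sum_{j\ne i}f_x(X_j)\Big).$$
The first maximum is attained at $\hat b_n$. The second is attained at the barycenter $b_i$ of the sample without $X_i$. Write $f=f_{\hat b_n}$. Lemma 3(i) for $\mu_n$ gives
$$h^2\le 3Z/(an).\tag{12}$$

*Step 1: $\sum_i f(X_i)^2\le20r^2Z$.*

If $r\le1$, then $a\ge\cot 1>3/5$. The claim follows from $|f|\le2rh$ and (12).

If $r>1$, apply (7) to the measure $\mu_n$ and the point $b$. It gives $\sum_ie^{f(X_i)/3}\le n$. The function $\Psi(x)=e^x-1-x$ satisfies $\Psi(x)\ge x^2/4$ for $x\ge-2$, and $|f|/3<2$. Hence
$$\frac1{36}\sum_if(X_i)^2\le\sum_i\Psi\big(f(X_i)/3\big)\le\frac Z3,$$
which implies the claim.

*Step 2: removing one observation.* Put $\rho_i=\ell(b_i,X_i)-\ell(\hat b_n,X_i)$. Lemma 4 with $\lambda=1/(n-1)$ gives
$$(1-1/n)^k\,\ell(b_i,X_i)\le\ell(\hat b_n,X_i)\le\ell(b_i,X_i).$$
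Since $(1-1/n)^k\ge1-k/n$, we get $0\le\rho_i\le4r^2/(an)$. By independence, $\mathbb E\ell(b_i,X_i)=\mathbb EF_\mu(b_i)\ge\sigma^2/2$. So the same display gives
$$\mathbb EZ=n\big(\sigma^2/2-\mathbb E\ell(\hat b_n,X_1)\big)\le k\sigma^2/2=\sigma^2/a.\tag{13}$$
Testing each maximum at the other maximizer gives
$$-f(X_i)-\rho_i=-f_{b_i}(X_i)\le Z-Z_i\le-f(X_i).$$
Thus $|Z-Z_i|\le2r^2$. With $W=Z+r^2$, Step 1 yields
$$\sum_i(Z-Z_i)^2\le40r^2Z+\frac{32r^4}{a^2n}\le40r^2W.$$

*Step 3: the entropy method.* Since $Z_i$ does not depend on $X_i$, the modified logarithmic Sobolev inequality [BLM, Theorem 6.6] states that
$$\lambda\,\mathbb E[We^{\lambda W}]-\mathbb E[e^{\lambda W}]\log\mathbb E[e^{\lambda W}]\le\sum_i\mathbb E\big[e^{\lambda W}\Psi(-\lambda(Z-Z_i))\big].$$
Let $\Lambda(\lambda)=\log\mathbb Ee^{\lambda W}$. Since $\Psi(x)\le x^2$ for $x\le1$, we obtain
$$(\Lambda/\lambda)'\le40r^2\Lambda'\qquad\text{for }0<\lambda\le1/(2r^2).$$
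Integrating from $0$ gives $\Lambda/\lambda-\mathbb EW\le40r^2\Lambda$. At $\lambda=1/(80r^2)$ this reads $\Lambda\le2\lambda\,\mathbb EW$. By Markov's inequality, with probability at least $1-e^{-t}$,
$$Z\le2\,\mathbb EZ+r^2+80r^2t.$$
Now use (12), (13) and $t\ge1$. ∎

## 6. Proof of Theorem 3

Let $o,e_1,\dots,e_m$ be an orthonormal basis of $\mathbb R^{m+1}$, and put $y_i^\pm=\cos r\,o\pm\sin r\,e_i$.

**(a)** For $\vartheta\in(-1,1)^m$, let $\mu_\vartheta$ give mass $(1\pm\vartheta_i)/(2m)$ to $y_i^\pm$. By symmetry and uniqueness, $b(\mu_0)=o$.

At $o$, the Hessian of $\ell(\cdot,y_i^\pm)$ has eigenvalue $1$ in the direction $e_i$ and eigenvalue $a$ in the orthogonal directions. So the Hessian of $F_{\mu_0}$ at $o$ is $a_mI$, where $a_m=a+(1-a)/m$. The gradient of $F_{\mu_\vartheta}$ at $o$ is $-r\vartheta/m$.

Let $\Pi$ be the orthogonal projection onto $o^\perp$. By continuity of the barycenter and the implicit function theorem, $\psi(\vartheta)=\Pi\, b(\mu_\vartheta)$ has derivative $\dot\psi=\frac r{ma_m}I$ at $0$. The model is a smooth multinomial family with Fisher information $\mathcal I=I/m$ at $0$.

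The map $\Pi$ is 1-Lipschitz for $d$, and every $\mu_\vartheta$ has variance at most $r^2$. The hypothesis therefore gives
$$n\,\mathbb E_\vartheta|\Pi\check b_n-\psi(\vartheta)|^2\le Cr^2\qquad\text{for all }\vartheta\text{ and all }n\ge n_0.$$
By the local asymptotic minimax theorem [vdV, Theorem 8.11], the limit inferior of the supremum over $\vartheta$ of the left side is at least $\operatorname{tr}(\dot\psi\,\mathcal I^{-1}\dot\psi^{\top})=r^2/a_m^2$. Hence $C\ge a_m^{-2}$.

**(b)** Put $c=\cos r$ and $\vartheta=\sqrt{t/(6nc)}<1/2$. Define
$$\mu_\pm=\frac{1-c}2\big(\delta_{y_1^+}+\delta_{y_1^-}\big)+c\,\frac{1\pm\vartheta}2\,\delta_{y_2^+}+c\,\frac{1\mp\vartheta}2\,\delta_{y_2^-}.$$
By symmetry, $b(\mu_\pm)=\cos s\,o\pm\sin s\,e_2$ for some $s$ with $|s|\le r$. Put $d_s=\arccos(c\cos s)\le\pi/2$. The first-order condition along this great circle is
$$\vartheta r=s+(1-c)\,w(d_s)\sin s.$$
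Since $w(d_s)\le\pi/2$, it forces $s>\vartheta r/3$. Thus the two barycenters are more than $2\vartheta r/3$ apart.

The Kullback–Leibler divergence between the two laws of the sample is
$$\mathrm{KL}=nc\,\vartheta\log\frac{1+\vartheta}{1-\vartheta}\le3nc\,\vartheta^2=t/2.$$
By the Bretagnolle–Huber inequality [T, Theorem 2.2], every test errs with probability at least $\frac14e^{-\mathrm{KL}}$ under one of the two laws. Apply this to the test that selects the barycenter nearer to $\check b_n$. Under one of the laws, $d(\check b_n,b)\ge\vartheta r/3$ with probability at least $\frac14e^{-t/2}>e^{-t}$. Finally, $(\vartheta r/3)^2=r^2t/(54nc)$ and $c\le a$. ∎

## 7. Proof of Theorem 4

For $x\in D$, put
$$N(x)=1-\cos d(x,b),\qquad c(x)=\cos d(x,o)\in[1/A,1],\qquad U(x)=N(x)/c(x).$$
Since $d(x,b)\le2r$,
$$d(x,b)^2\le2w(r)^2\,U(x),\qquad U(x)\le A\,\ell(x,b).\tag{14}$$
Note that $C_r=Aw(r)$. Put $\tau=1+r^2/6<3/2$.

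**Lemma 6.** Let $x,y\in D$ and $0<t\le1/2$. Let $x_+$ be the point at fraction $t$ of the geodesic from $x$ to $y$. Put $\lambda=t/(1-t)$ and $\omega=1/w(2rt)$. Then
$$U(x_+)\le\frac{N(x)-t\omega f_x(y)+\tau t\lambda\,\ell(b,y)}{c(x)+\lambda/A}.$$

*Proof.* Let $l=d(x,y)$ and $u_+=\cos((1-t)l)$. Let $\alpha=\alpha_t$ and $\beta=\beta_t$ be as in (1). Since $\alpha\cos(tl)+\beta u_+=1$, inequality (1) gives
$$N(x_+)\le\alpha\big(N(x)-1+\cos(tl)\big)+\beta\big(u_+-u_b(y)\big).$$
By convexity of $H$,
$$u_+-u_b(y)\le\phi(u_+)\big(\ell(b,y)-(1-t)^2\ell(x,y)\big).$$
Also $\beta\phi(u_+)/\alpha=\lambda/w(tl)$, and
$$1-\cos(tl)=\sin(tl)\tan(tl/2)\ge t^2\ell(x,y)/w(tl).$$
Combining these facts and using $\omega\le1/w(tl)\le1$, we get
$$0\le\frac{N(x_+)}\alpha\le N(x)+\frac{\lambda\ell(b,y)-t\ell(x,y)}{w(tl)}\le N(x)-t\omega f_x(y)+(\lambda-t\omega)\ell(b,y).$$
The last coefficient satisfies
$$\lambda-t\omega=t\lambda+t(1-\omega)\le t\lambda\big(1+\tfrac23r^2t(1-t)\big)\le\tau t\lambda.$$
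Finally, $\beta/\alpha=\lambda\,w((1-t)l)/w(tl)\ge\lambda$, because $t\le1/2$. So (1) with $z=o$ gives $c(x_+)/\alpha\ge c(x)+\lambda/A$. Dividing proves the lemma. ∎

In the notation of Lemma 6, define
$$p=\frac{\lambda/A}{c(x)+\lambda/A},\qquad\text{so that}\qquad\frac1{c(x)+\lambda/A}=\frac{1-p}{c(x)}=\frac{Ap}\lambda.$$
Since $2rt\le r$, we have $\omega a\ge a/w(r)=1/A$. Averaging Lemma 6 over $y\sim\mu$ and using (8) therefore gives
$$\mathbb E_y\,U(x_+)\le(1-p)(1-t/A)\,U(x)+\tfrac12\tau Ap\,t\,\sigma^2.\tag{15}$$
In both parts of the theorem, $t_j\le1/2$, and $t_j$ is determined by $x_{j-1}$. Also $\mathbb EU(x_1)\le A\sigma^2/2$ by (14).

**(a), first bound.** At step $j$, write $K=K_j$. Then $t=A/K$ and $\lambda/A=1/(K-A)$. Since $1/A\le c(x)\le1$,
$$1/K\le p\le A/K.$$
With $B=\tau A^3\sigma^2/2$, inequality (15) gives
$$\mathbb EU(x_j)\le(1-1/K)^2\,\mathbb EU(x_{j-1})+B/K^2.$$
Since $K_1=2A-1\le A^2$, we have $\mathbb EU(x_1)\le B/K_1$. By induction, $\mathbb EU(x_n)\le B/K_n\le B/n$. Now apply (14).

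**(a), second bound.** Put $V_j=K_jU(x_j)/(3A^2)$, and condition on $x_{j-1}=x$. In the upper bound for $V_j$ given by Lemma 6, the coefficient of $-f_x(X_j)$ is
$$\vartheta=\frac{Kt\omega}{3A^2(c(x)+\lambda/A)}\le\frac13.$$
Jensen's inequality, (6) and (7) give
$$\int e^{-\vartheta f_x}d\mu\le\big(1-aN(x)/3\big)^{3\vartheta}\le e^{-\vartheta aN(x)}.$$
Using $t\omega a\ge1/K$ and $\ell(b,X_j)\le2r^2$, and then convexity of the exponential, we obtain
$$\mathbb E[e^{V_j}\mid x_{j-1}]\le\exp\Big((1-p)V_{j-1}+p\cdot\tfrac23\tau r^2\Big)\le\Big(1-\frac1K\Big)e^{V_{j-1}}+\frac AK\,e^{r^2}.$$
Initially $V_1\le\frac43r^2\le r^2+\log A$, by (14) and $\log A\ge r^2/2$. By induction, $\mathbb Ee^{V_n}\le Ae^{r^2}$. Finally, (14) gives $V_n\ge n\,d(x_n,b)^2/(6C_r^2)$.

**(b)** At step $j$ we now have $\lambda=2Ac(x)/K_j$. Put $M_j=j+2A$. Then $p=2/M_j$ and $t\le Ap$. With $B'=2\tau A^2\sigma^2$, inequality (15) gives
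$$\mathbb EU(x_j)\le(1-2/M_j)\,\mathbb EU(x_{j-1})+B'/M_j^2.$$
Since $M_1\le3A$, we have $\mathbb EU(x_1)\le B'/M_1$. By induction, $\mathbb EU(x_n)\le B'/M_n$. By (14),
$$\mathbb E\,d(x_n,b)^2\le4\tau C_r^2\,\sigma^2/n\le6C_r^2\,\sigma^2/n.\qquad∎$$
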